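\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1:}~}{\qed\medskip}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}

\title{Simple and alternating quotients of 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a compact orientable irreducible 3-manifold with empty or
toroidal boundary. Aschenbrenner, Friedl and Wilton asked whether
$\pi_1(M)$ is residually finite simple when $M$ is not geometric. We show
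that it is. We also prove the three-dimensional analogue of Higman's
conjecture: unless $M$ is Seifert fibred or a Sol manifold, $\pi_1(M)$ maps
onto every sufficiently large alternating group. Both conclusions hold for
all non-elementary cubulated hyperbolic groups without non-trivial finite
normal subgroups.
\end{abstract}

\section{Introduction}

The following notation is used throughout. By $M$ we mean a compact,
connected, orientable, irreducible 3-manifold whose boundary is empty or a
union of tori. The group of even, finitely supported permutations of a set
$T$ is written $\Alt(T)$, or $\Alt(n)$ if $|T|=n$. A group is
{\em cubulated} if it acts properly and cocompactly on a CAT(0) cube
complex. A subset of a group is {\em separable} if it is closed in the
profinite topology. A group is {\em residually simple} if each non-trivial
element survives in a finite non-abelian simple quotient.

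Long and Reid \cite{LR} proved that $\pi_1(M)$ is residually simple when $M$
is hyperbolic, by reducing the holonomy representation modulo primes. This
fails for Seifert fibred and Sol manifolds with infinite fundamental group,
since an abelian normal subgroup dies in every non-abelian simple quotient.
The remaining case is among the open problems listed in \cite{AFW}.

\medskip
\noindent{\bf Question:} (Aschenbrenner--Friedl--Wilton) If $M$ is not
geometric, is $\pi_1(M)$ residually simple?
\medskip

A second problem comes from dimension two. Higman conjectured that every
Fuchsian lattice maps onto all but finitely many alternating groups. This
was proved by Everitt \cite{Ev}, and again by Liebeck and Shalev \cite{LS}.
In dimension three the corresponding statement is known for particular
groups, such as the Coxeter group $[3,5,3]$ \cite{CMT}. We settle both
problems for 3-manifolds.

Say that a group $G$ has {\em property} (S) if, for every finite set
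$F\subset G\setminus\{1\}$, both of the following hold.
\begin{enumerate}
\item[(i)] There is $r\geq 3$ such that, for all but finitely many primes
$q$, some epimorphism $G\to\PSL(r,q)$ has kernel disjoint from $F$.
\item[(ii)] For every sufficiently large $n$, some epimorphism
$G\to\Alt(n)$ has kernel disjoint from $F$.
\end{enumerate}

\begin{theorem}\label{main1}
Suppose that $\pi_1(M)$ is infinite. The following are equivalent:
\begin{enumerate}
\item[(a)] $M$ is neither Seifert fibred nor a Sol manifold;
\item[(b)] $\pi_1(M)$ is residually simple;
\item[(c)] $\pi_1(M)$ has property {\rm(S)}.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks:} (1)~In particular, every closed hyperbolic
3-manifold has a connected cover of each sufficiently large degree. This
includes non-Haken homology spheres.

\medskip
\noindent(2)~The closest earlier results we know concern free groups
(Wilton \cite{Wi}), free products (Tamburini--Wilson \cite{TW}, and recently
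Zhao--Zhang \cite{ZZ}), and right-angled Coxeter and Artin groups (Buran
\cite{Bu}). Together with Agol's theorem \cite{Ag}, Buran's work gives
alternating quotients of a finite index subgroup of a hyperbolic 3-manifold
group. Such quotients need not extend to the whole group, and the point of
Theorem \ref{main1} is that no passage to a finite cover is needed.

\medskip
Theorem \ref{main1} follows from two results in group theory.

\begin{theorem}\label{main2}
Let $G$ be a non-elementary cubulated hyperbolic group with no non-trivial
finite normal subgroup. Then $G$ has property {\rm(S)}.
\end{theorem}

\begin{theorem}\label{main3}
Let $G$ act faithfully and without inversions on a tree, with finitely many
orbits of edges and with separable edge stabilizers. Suppose that every
vertex has valence at least $2$, and that some vertex has valence at least
$3$. Then $G$ has property {\rm(S)}.
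\end{theorem}

The strategy is taken from the work of Masbaum and Reid \cite{MR} on Mapping
Class Groups (see \cite{DGS} for recent developments). They observed that
residual simplicity does not require a faithful linear representation. It is
enough to have a family of Zariski dense representations over number fields
which together detect every element, because Strong Approximation then
supplies the simple quotients. Their family comes from TQFT. Ours is
obtained by bending a monomial representation along an immersed hyperplane,
in the manner of Thurston and Johnson--Millson \cite{JM}.

Strong Approximation is also the source of the alternating quotients. We
join permutation representations along ``handles'', as Higman and Conder
\cite{Co} did for triangle groups. Joining adds degrees, so the difficulty
is to find pieces of coprime degrees to which a handle can be attached. The
actions of the quotients $\PSL(r,q)$ on projective space are such pieces.
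They are also primitive and even, and we use both facts.

\section{Bending along a hyperplane}\label{sec2}

Except in \S\ref{sec5} and \S\ref{sec7}, $G$ is as in Theorem \ref{main2},
$X$ is a CAT(0) cube complex on which it acts properly and cocompactly, and
$F\subset G\setminus\{1\}$ is a fixed finite set. After subdividing $X$, no
element of $G$ exchanges the two sides of a hyperplane. By \cite[\S3]{CS}
there is a hyperplane $W$ whose half-spaces $W^+$ and $W^-$ both contain
points arbitrarily far from $W$. Let $C$ be its stabilizer and put
\[ D=\{g\in G : gW \text{ crosses } W\}. \]
Since $C$ acts cocompactly on $W$, it is quasiconvex of infinite index, and
$D=D^{-1}$ is a finite union of double cosets $CgC$, disjoint from $C$. Fix
a vertex $p\in W^-$ in the carrier of $W$. An oriented edge dual to $gW$ is
{\em positive} if it points into $gW^+$.

Let $\varphi:G\to L$ be a homomorphism, and let $b\in L$ satisfy
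\begin{equation}\label{bend}
b \text{ commutes with } \varphi(C) \text{ and with }
\varphi(g)b\varphi(g)^{-1} \text{ for all } g\in D.
\end{equation}
Give an oriented edge $e$ dual to $gW$ the label
$b(e)=\varphi(g)b^{\pm1}\varphi(g)^{-1}$, with exponent $+1$ when $e$ is
positive. All other edges have label $1$. For an edge path $e_1\cdots e_k$
from $v$ to $v'$, put $B(v,v')=b(e_1)\cdots b(e_k)$.

\begin{lemma}\label{bending}
The element $B(v,v')$ does not depend on the path, and
$\varphi^b(g)=B(p,gp)\varphi(g)$ defines a homomorphism $G\to L$.
\end{lemma}

\begin{pf}
Parallel sides of a square have the same label, and the labels of adjacent
sides commute by (\ref{bend}). As $X$ is simply connected, this proves the
first claim. The second follows from
$B(p,ghp)=B(p,gp)\,\varphi(g)B(p,hp)\varphi(g)^{-1}$.
\end{pf}

The representations to be bent come from the next proposition, whose proof
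is postponed to \S\ref{sec6}. If $N$ is normal in $G$ and
$\chi\in\Hom(N,\BQ)$, write $\chi^g(h)=\chi(g^{-1}hg)$ and
\[ K=\{g:\chi^g=\chi\},\qquad K^{\pm}=\{g:\chi^g=\pm\chi\}. \]
When $N$ has finite index, $\chi$ extends uniquely to a homomorphism
$K\to\BQ$, which we also call $\chi$.

\begin{proposition}\label{data}
There exist a subgroup $\Lambda\supset C$ disjoint from $D$, an element
$\gamma\in\Lambda$, a geodesic edge path $\sigma$ from $p$ to $\gamma p$, a
finite generating set $A\ni1$ of $G$ containing a conjugate of $F$, a normal
subgroup $N$ of finite index, and a non-zero $\chi\in\Hom(N,\BQ)$, with the
following properties. Put $E=\{x\in G:\sigma\text{ crosses }xW\}$.
\begin{enumerate}
\item[(a)] We have $1\in E$, and $\sigma$ crosses $xW$ positively for every
$x\in E\cap\Lambda$.
\item[(b)] For each $a\in A$, the group $a\Lambda a^{-1}$ lies in $K$, and
$\chi$ vanishes on it.
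\item[(c)] If $a,a'\in A$, $x\in D\cup E$ and $a'xa^{-1}\in K^{\pm}$, then
$a=a'$ and $x\in\Lambda$.
\end{enumerate}
\end{proposition}

Rescale $\chi$ so that $\chi(K)=\BZ$. Put $\Omega=G/K$ and $d=|\Omega|$. Let
$\omega_a=a^{-1}K$ for $a\in A$, and for $\omega=gK$ let
$\chi_\omega=\chi^g\in\Hom(N,\BZ)$. By (b), $\Lambda$ fixes every
$\omega_a$. Property (c) says that
\begin{equation}\label{asym}
x\in D\cup E \ \text{ and }\ \chi_{x\omega_a}=\pm\chi_{\omega_{a'}}
\quad\Longrightarrow\quad a=a' \ \text{ and }\ x\in\Lambda .
\end{equation}
So the points $\omega_a$ are distinct, and $g\omega_a\neq\omega_{a'}$ for
$g\in D$. Since $A$ contains a conjugate of $F$, each element of $F$ acts
non-trivially on $\Omega$. Since $A$ generates $G$, we also have:
\begin{equation}\label{conn}
\begin{minipage}{0.8\textwidth}
a $G$-invariant equivalence relation on $\Omega$ that identifies all the
$\omega_a$ has only one class.
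\end{minipage}
\end{equation}

\section{The bent representations and finite quotients}\label{sec3}

\begin{proposition}\label{dense}
Let $r=2d-1$. There is a representation $\rho:G\to\SL(r,\BQ)$ with Zariski
dense image such that no element of $\rho(F)$ is scalar. Moreover, there is
a line in $\BQ^r$ that is preserved by $\rho(C)$ and by no element of
$\rho(D)$.
\end{proposition}

\begin{pf}
{\em The family.} Put $\theta=2^r$. Let $V_1$ be induced from the character
$\theta^\chi$ of $K$. It has a basis $(e_\omega)_{\omega\in\Omega}$ which $G$
permutes up to scalars, and $N$ acts on $e_\omega$ by
$\theta^{\chi_\omega}$. Let $V_2\subset\BQ[\Omega]$ be the space of vectors
with coordinate sum zero, with its standard inner product. Then
$V=V_1\oplus V_2$ has dimension $r$. The sign of the permutation of $\Omega$
occurs in the determinant on both summands, so $g$ has determinant
$\theta^{\kappa(g)}$ on $V$ for a homomorphism $\kappa:G\to\BZ$. Let
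$\rho_0:G\to\SL(V)$ be this action multiplied by $2^{-\kappa}$. The scalar
does not affect subspaces or conjugation, and we ignore it when discussing
these.

For $a\in A$ put
\[ e_a=e_{\omega_a},\qquad v_a=|A|\,\omega_a-\sum_{a'\in A}\omega_{a'},
\qquad v_a^*=\langle v_a,\cdot\rangle\in V_2^*. \]
Let $U$ be the span of the $e_a$ and the $v_a$. By (b), $\Lambda$ fixes $U$
pointwise. Let $U'$ be the sum of the span of the remaining $e_\omega$ and
the orthogonal complement of the $v_a$ in $V_2$. Then $V=U\oplus U'$, the
group $C$ preserves $U'$, and $gU\subset U'$ for $g\in D$. Define
\[ \beta_+=\sum_a e_a\otimes v_a^*,\qquad \beta_-=\sum_a v_a\otimes e_a^*,
\qquad b_\varepsilon=(1+\varepsilon\beta_+)(1+\varepsilon\beta_-). \]
As $\beta_\pm^2=0$, we have $b_\varepsilon\in\SL(V)$. The map
$b_\varepsilon-1$ kills $U'$ and has image in $U$. Hence it commutes with
$C$, and for $g\in D$ its products with its $g$-conjugate, in either order,
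are zero. Thus (\ref{bend}) holds, and Lemma \ref{bending} gives
representations $\rho_\varepsilon=\rho_0^{\,b_\varepsilon}$ whose entries
are polynomials in $\varepsilon$. We have
\[ \rho_\varepsilon(g)=\bigl(1+\varepsilon\,c(g)+O(\varepsilon^2)\bigr)
\rho_0(g), \]
where $c$ is a cocycle for the conjugation action of $G$ through $\rho_0$.
Explicitly, $c(g)$ is the signed sum of the conjugates $x\cdot\beta$ of
$\beta=\beta_++\beta_-$ over the hyperplanes $xW$ crossed by a path from $p$
to $gp$.

\smallskip
{\em The limit Lie algebra.} Regard $\varepsilon$ as an indeterminate, and
let $\fg$ be the Lie algebra of the Zariski closure of $\rho_\varepsilon(G)$
over the field $\BC((\varepsilon))$. Let $\fg_0\subset\fsl(V_\BC)$ be the set
of constant terms of those elements of $\fg$ with entries in
$\BC[[\varepsilon]]$. It is a $G$-invariant subalgebra with the same
dimension as $\fg$.

If $h\in[N,N]$, then $\rho_0(h)=1$, so
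$\log\rho_\varepsilon(h)=\varepsilon\,c(h)+O(\varepsilon^2)$ is defined. It
lies in $\fg$, because $\exp(s\log\rho_\varepsilon(h))$ satisfies the
equations of the Zariski closure for all integers $s$, and hence identically
in $s$. Therefore $c(h)\in\fg_0$. Also, $N$ acts diagonalizably, so $\fg_0$
is the sum of its $N$-weight spaces.

Fix $a\in A$, and use a subscript $\lambda$ for the component of weight
$\lambda=\theta^{\chi_{\omega_a}}$. The terms of $x\cdot\beta$ have weights
$\theta^{\pm\chi_{x\omega_{a'}}}$. By (\ref{asym}), for $x\in E$ we get
\[ (x\cdot\beta)_\lambda=e_a\otimes v_a^* \ \text{ if } x\in\Lambda,\qquad
(x\cdot\beta)_\lambda=0 \ \text{ otherwise}. \]
By (a), $c(\gamma)_\lambda$ is a positive multiple of $e_a\otimes v_a^*$.
Choose $j>0$ with $\gamma^j\in N$. Since $\gamma$ fixes $\lambda$ and
$e_a\otimes v_a^*$, we have $c(\gamma^j)_\lambda=j\,c(\gamma)_\lambda$.
Choose $h\in N$ with $\lambda(h)\neq1$. As $\lambda(\gamma^j)=1$, the
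cocycle identity gives
\[ c([\gamma^j,h])_\lambda=(1-\lambda(h))\,c(\gamma^j)_\lambda . \]
Hence $e_a\otimes v_a^*\in\fg_0$. The same argument with $\lambda^{-1}$
gives $v_a\otimes e_a^*\in\fg_0$.

For $a\neq a'$ we have $[e_a\otimes v_a^*,\,v_{a'}\otimes e_{a'}^*]
=-|A|\,e_a\otimes e_{a'}^*$. Call $\omega$ and $\omega'$ equivalent if they
are equal, or if $\fg_0$ contains both $e_\omega\otimes e_{\omega'}^*$ and
$e_{\omega'}\otimes e_\omega^*$. This is an invariant equivalence relation,
so $\fsl(V_1)\subset\fg_0$ by (\ref{conn}). Consequently $\fg_0$ contains
$V_1\otimes v_a^*$ and $v_a\otimes V_1^*$ for all $a$. By (\ref{conn})
again, the translates of the $v_a$ span $V_2$. So $\fg_0$ contains
$\Hom(V_2,V_1)$ and $\Hom(V_1,V_2)$, which generate $\fsl(V)$. Thus
$\rho_\varepsilon(G)$ is Zariski dense in $\SL(V)$.

\smallskip
{\em Specialization.} By density, $\mathrm{Ad}\,\rho_\varepsilon(G)$ spans
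the endomorphism algebra of $\fsl(V)$. This remains true for all but
finitely many rational values of $\varepsilon$. At $\varepsilon=0$, no
element of $F$ is scalar, and some element of $N$ has eigenvalues of
different absolute values. Both facts persist for small $\varepsilon$.
Choose a rational $\varepsilon$ with these three properties and put
$\rho=\rho_\varepsilon$. The Zariski closure of $\rho(G)$ is infinite, and
its Lie algebra is a non-zero submodule of the irreducible module $\fsl(V)$.
Hence the closure is $\SL(V)$.

\smallskip
{\em The line.} The label of a hyperplane crossing $W$ fixes $U$ pointwise,
and the label of $W$ preserves $U$. For $g\in C$, join $p$ to $gp$ within
one side of the carrier of $W$. This shows that $\rho(g)$ is scalar on $U$.
For $g\in D$, join $p$ to $gp$ by a path in the carrier of $W$ followed by a
path in the carrier of $gW$. Then $B(p,gp)=B_1B_2$, where $B_1$ preserves
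$U$ and $B_2$ preserves $gU$. So $\rho(g)U\cap U=B_1(gU\cap U)=0$. Any line
in $U$ therefore has the required properties.
\end{pf}

\begin{pf}[Proof of part (i) of property (S)]
Strong Approximation \cite{MVW} states that a finitely generated Zariski
dense subgroup of $\SL(r,\BQ)$ reduces onto $\SL(r,q)$ for all but finitely
many primes $q$. Apply this to $\rho(G)$. After excluding finitely many more
primes, the elements of $\rho(F)$ remain non-scalar.
\end{pf}

\section{Alternating quotients}\label{sec4}

We now prove part (ii) of property (S), which completes the proof of Theorem
\ref{main2}. Call a point of a $G$-set a {\em handle} if it is fixed by $C$
and by no element of $D$.

Choose a large prime $q\equiv1\pmod{2d}$, and let $G$ act through
$\PSL(r,q)$ on the projective space $P$ of lines in $\mathbf{F}_q^r$. This
action is primitive, and it is even because $\PSL(r,q)$ is simple. We have
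\[ |P|=1+q+\dots+q^{r-1}\equiv-1\pmod{2d}. \]
Since $D$ is a finite union of double cosets of $C$, the line of Proposition
\ref{dense} reduces to a handle of $P$ when $q$ is large. We also require
$|\PSL(r,q)|>[G:N]$.

Let $J$ be the kernel of $\chi:K\to\BZ$, and consider the $G$-sets
\[ Z=G/J,\qquad Z_m=G/\chi^{-1}(m\BZ). \]
The group $J$ is normal in $K^\pm$, so $\Delta=K^\pm/J$ acts freely on $Z$
on the right, commuting with $G$. Let $\cH=K^\pm/J\subset Z$, and let
$z_i\in K/J\subset\cH$ be the point on which $\chi$ takes the value $i$. By
(b) and (c), $\Lambda$ fixes $\cH$ pointwise, and
\begin{equation}\label{Hcross}
x\in D\cup E \ \text{ and }\ x\cH\cap\cH\neq\emptyset
\quad\Longrightarrow\quad x\in\Lambda.
\end{equation}
In particular $g\cH\cap\cH=\emptyset$ for $g\in D$.

Let $R$ be the kernel of the action on $Z$. It contains $[N,N]$, so $G/R$ is
virtually abelian and its non-abelian simple quotients are quotients of
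$G/N$. Hence $R$ acts non-trivially on $P$. Also $J/R$ is finitely
generated; fix $j_1,\dots,j_l\in J$ whose images generate it.

Fix $k$ with $1\leq k\leq2d$. Let $L_0$ be a copy of $Z_2$ and let
$L_1,\dots,L_k$ be copies of $P$. Choose a handle $\pi_i\in L_i$, with
$\pi_0$ the image of $z_0$. Put
\[ S=Z\sqcup L_0\sqcup\dots\sqcup L_k,\qquad
S_m=Z_m\sqcup L_0\sqcup\dots\sqcup L_k . \]
Write $\varphi$ and $\varphi_m$ for the actions of $G$ on these sets, and
$gs$ for $\varphi(g)s$. Let $b$ be the involution
$(z_0\,\pi_0)\cdots(z_k\,\pi_k)$, multiplied by $(z_{-1}\,z_{-2})$ if that is
needed to make it even. Its support is fixed pointwise by $C$ and is
disjoint from its translates by elements of $D$. So (\ref{bend}) holds, and
we obtain a bent action $\varphi^b$ on $S$. In the same way we obtain
$\varphi_m^b$ on $S_m$ for large $m$. For each $g$, the permutations
$\varphi^b(g)$ and $\varphi(g)$ differ at only finitely many points. In
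particular, the elements of $\varphi^b(R)$ have finite support.

A {\em state} is a pair $(v,u)$, with $v$ a vertex of $X$ and $u\in Z$. We
allow two kinds of {\em move}. The first replaces $(v,u)$ by $(gv,gu)$. The
second replaces $(v,u)$ by $(v',u)$, where $v$ and $v'$ span an edge $e$.
This second move is {\em forbidden} if $e$ is dual to some $gW$ with
$u\in g\cH$. When it is allowed, $b(e)$ fixes $u$.

\begin{lemma}\label{moves}
Any two states are connected by allowed moves.
\end{lemma}

\begin{pf}
Allowed and forbidden moves together connect all states. It therefore
suffices to connect the two ends of a forbidden move, and after translating
we may assume that $e$ is dual to $W$ and $u\in\cH$. By (\ref{Hcross}), the
states $(v,u)$ with $v$ on a given side of the carrier of $W$ are connected
to one another. Let $\mathcal{K}^-$ and $\mathcal{K}^+$ be the components
containing the two sides.

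Follow $\sigma$ from $(p,u)$ to $(\gamma p,u)=(\gamma p,\gamma u)$, and
return to $(p,u)$ by a move of the first kind. By (\ref{Hcross}), the
forbidden moves in this loop occur exactly at the hyperplanes $xW$ with
$x\in E\cap\Lambda$. Such an $x$ fixes $u$, so by (a) each of these moves
goes from $\mathcal{K}^-$ to $\mathcal{K}^+$. There is at least one of them
and the loop is closed. Hence $\mathcal{K}^-=\mathcal{K}^+$.
\end{pf}

Let $Y$ be a $G$-set and $f:S\to Y$ a $\varphi^b$-equivariant map. For a
vertex $v$ put $f_v(s)=f(B(p,v)s)$, so that $f_p=f$. For $g\in G$ and an
edge $e$ from $v$ to $v'$, we have
\begin{equation}\label{fv}
f_{gv}(gs)=g\,f_v(s),\qquad f_{v'}(s)=f_v(b(e)s).
\end{equation}

\begin{lemma}\label{glue}
Suppose that $f$ agrees at some point of $Z$ with a $\varphi$-equivariant
map $f^0:Z\to Y$. Then $f$ is $\varphi$-equivariant on $S$, and
$f(\pi_i)=f(z_i)$ for $0\leq i\leq k$. The same holds for $S_m$.
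\end{lemma}

\begin{pf}
By (\ref{fv}), the set of states with $f_v(u)=f^0(u)$ is closed under
allowed moves. By Lemma \ref{moves}, $f_v=f^0$ on $Z$ for every $v$. If an
edge dual to $W$ joins $v$ and $v'$, then
\[ f_{v'}(\pi_i)=f_v(z_i)=f^0(z_i)=f_{v'}(z_i)=f_v(\pi_i). \]
The other points of the $L_i$ are fixed by $b$, so $f_v=f_{v'}$. Translating
by $G$, we see that $f_v$ is independent of $v$. The first identity in
(\ref{fv}) now gives the equivariance. Allowed moves project to $Z_m$, and
the same argument applies there.
\end{pf}

Taking $Y$ to be the set of orbits and $f^0$ to be constant, we see that
$\varphi^b$ and $\varphi_m^b$ are transitive.

\begin{proposition}\label{finitary}
The group $\varphi^b(R)$ contains $\Alt(S)$.
\end{proposition}

\begin{pf}
We first show that $\varphi^b(R)$ is transitive. Let $f:S\to Y$ be the map
to its set of orbits. Then $Y$ is a transitive $G$-set on which $R$ acts
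trivially. For large $i$, the permutations
$\varphi^b(j_1),\dots,\varphi^b(j_l)$ fix $z_i$. So the stabilizer $J$ of
$z_i$ under $\varphi$ fixes $f(z_i)$, and there is a $\varphi$-equivariant
map $f^0:Z\to Y$ with $f^0(z_i)=f(z_i)$. By Lemma \ref{glue}, $Y$ is a
quotient of $L_1=P$. As $P$ is primitive and $R$ acts non-trivially on it,
$Y$ is a point.

Next we show that $\varphi^b(G)$ is primitive. Let $f:S\to Y$ be the
quotient by a system of blocks, with $|Y|>1$. A permutation of finite
support cannot move an infinite block, and $\varphi^b(R)$ is transitive.
Hence the blocks are finite, and they all have the same size.

For large $i$, the block $Q$ containing $z_i$ lies in $Z$, and each
$\varphi^b(j_s)$ agrees with $\varphi(j_s)$ on $Q$. These permutations fix
$z_i$, so $\varphi(J)$ preserves $Q$. Let $u=gJ\in Q$. A finite index
subgroup of $J$ fixes $u$, so $\chi^g$ vanishes on $J\cap N$ and is a
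multiple of $\chi$. Since $g$ acts on $\Hom(N,\BQ)$ with finite order,
$\chi^g=\pm\chi$. Thus $Q=z_i\Sigma$ for a finite set $\Sigma\subset\Delta$.

For $\alpha\in\Sigma$, the set of states with $f_v(u)=f_v(u\alpha)$ is
non-empty. It is closed under allowed moves, because $\cH\alpha=\cH$. So it
contains every state. All fibres of $f_v$ have $|Q|$ elements, and therefore
the fibre of $f_v$ through any $u\in Z$ is exactly $u\Sigma$. It follows
that $\Sigma$ is a finite subgroup of $\Delta$.

Suppose that $1\neq\alpha\in\Sigma$. Then $\alpha\notin K/J\cong\BZ$, so $b$
fixes $z_0\alpha$. If an edge dual to $W$ joins $v$ and $v'$, then
\[ f_{v'}(\pi_0)=f_v(z_0)=f_v(z_0\alpha)=f_{v'}(z_0\alpha). \]
This is impossible, since the fibre through $z_0\alpha$ lies in $Z$. Hence
the blocks are single points.

By Wielandt's theorem \cite[\S3.3]{DM}, a primitive group on an infinite set
$S$ that contains a non-trivial permutation of finite support contains
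$\Alt(S)$. So $\varphi^b(G)\supset\Alt(S)$. As $\Alt(S)$ is simple with
trivial centralizer, it lies in the non-trivial normal subgroup
$\varphi^b(R)$.
\end{pf}

\begin{pf}[Proof of part (ii) of property (S)]
Choose a finite set $T\subset S$, with $|T|\geq3$, containing
$\varphi^b(a)z_0$ for all $a\in A$. In particular $z_0\in T$. Choose
finitely many elements of $R$ whose images under $\varphi^b$ generate
$\Alt(T)$.

For fixed $g$, the permutation $B(p,gp)$ is a product of finitely many
translates of $b$. For large $m$, the projection $S\to S_m$ is injective on
$T$ together with the supports of these translates. Moreover, $R$ acts
trivially on $Z_m$. So for large $m$ the group $\Gamma_m=\varphi_m^b(G)$
contains $\Al t(T)$, and $\varphi_m^b(a)T$ meets $T$ for each $a\in A$.

Let $T'\supset T$ be maximal subject to $\Alt(T')\subset\Gamma_m$. The
alternating groups on two intersecting sets of size at least $3$ generate
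the alternating group on their union. Hence $T'$ is invariant under every
$a\in A$. By transitivity $T'=S_m$, so $\Gamma_m\supset\Alt(S_m)$.

Now take $m$ even. The group $G$ acts on $Z_m$ through
$(\BZ/m\BZ)\wr\mathrm{Sym}(\Omega)$. The sign of $g$ is therefore $(-1)^s$,
where $s$ is the sum of its shifts, and this equals the sign of $g$ on
$Z_2=L_0$. Since the action on $P$ is even, $\varphi_m$ is even. Since $b$
is even, so is $\varphi_m^b$. Thus $\Gamma_m=\Alt(S_m)$.

Each $g\in F$ acts non-trivially on $\Omega$, so $\varphi_m(g)$ moves at
least $m$ points. It differs from $\varphi_m^b(g)$ at a bounded number of
points, so $g$ survives in $\Gamma_m$ for large $m$. Finally,
\[ |S_m|=(m+2)d+k|P|,\qquad |P|\equiv-1\pmod{2d}. \]
As $k$ runs from $1$ to $2d$ and $m$ runs over the large even integers, this
takes every sufficiently large value.
\end{pf}

\section{Proofs of Theorems \ref{main1} and \ref{main3}}\label{sec5}

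We use the following immediate observation. If every finite subset of
$G\setminus\{1\}$ survives in some quotient with property (S), then $G$ has
property (S).

\medskip
\begin{pf}[Proof of Theorem \ref{main3}]
Let $T$ be the tree and let $F\subset G\setminus\{1\}$ be finite. For each
$g\in F$ choose an edge $e_g$ that $g$ moves. Choose a representative of each
orbit of vertices, and two edges at each representative. At one
representative of valence at least $3$, choose three edges.

By separability of edge stabilizers, any given pair of distinct edges
remains distinct modulo some normal subgroup of finite index. So there is
such a subgroup $N$ for which $ge_g\notin Ne_g$ for all $g\in F$, and for
which the edges chosen at each representative lie in distinct $N$-orbits.

Let $N_1$ be generated by the intersections of $N$ with all vertex
stabilizers. It is normal in $G$. Since it is generated by elements with
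fixed points, $T_1=N_1\backslash T$ is a tree. The group $G/N_1$ acts on
$T_1$ cocompactly and with finite stabilizers. Also $T_1$ has no vertex of
valence $1$, and it has a vertex of valence at least $3$. Thus the image
$G_1$ of $G$ in $\mathrm{Aut}(T_1)$ is a non-elementary cubulated hyperbolic
group, and $F$ survives in it.

The fixed set of a finite normal subgroup of $G_1$ is a non-empty invariant
subtree. If this subtree were proper, a vertex farthest from it would have
valence $1$. So the subgroup is trivial, and Theorem \ref{main2} applies to
$G_1$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main1}]
Clearly (c) implies (b). If $M$ is Seifert fibred or Sol, then the infinite
group $\pi_1(M)$ has a non-trivial abelian normal subgroup. So (b) implies
(a).

Assume (a). By geometrization, $M$ is hyperbolic or has a non-trivial JSJ
decomposition; see \cite{AFW} for the standard facts used below. If $M$ is
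closed and hyperbolic, then $\pi_1(M)$ is torsion-free and hyperbolic, and
it is cubulated by \cite{KM,BW}. So Theorem \ref{main2} applies. If $M$ is
hyperbolic with cusps, then by Thurston's Dehn surgery theorem every finite
set of non-trivial elements survives in some closed hyperbolic filling. So
$\pi_1(M)$ has property (S) in this case too.

In the remaining case, consider the action of $\pi_1(M)$ on the JSJ tree.
Edge stabilizers are separable, because abelian subgroups of Haken manifold
groups are separable \cite{Ha}. By minimality of the decomposition, no
vertex has valence $1$. By (a), $M$ is neither a torus bundle nor a union of
two twisted $I$-bundles over the Klein bottle. So some piece is hyperbolic,
or is Seifert fibred over a hyperbolic base, and the corresponding vertices
have infinite valence.

The kernel of the action is a normal subgroup of the group of this piece and
lies in a peripheral subgroup. It is therefore trivial or infinite cyclic.
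An infinite cyclic normal subgroup of $\pi_1(M)$ would make $M$ Seifert
fibred. So the action is faithful, and Theorem \ref{main3} applies.
\end{pf}

\section{Proof of Proposition \ref{data}}\label{sec6}

We return to the notation of \S\ref{sec2}, and use three published results.
\begin{enumerate}
\item[$\bullet$] Every quasiconvex subgroup of $G$ is separable, and has a
finite index subgroup that is a retract of a finite index subgroup of $G$
(Agol \cite{Ag}, Haglund--Wise \cite{HW}).
\item[$\bullet$] The product of two quasiconvex subgroups of $G$ is
separable (Minasyan \cite{Mi}).
\item[$\bullet$] A non-elementary subgroup of $G$ that normalizes no
non-trivial finite subgroup contains an element $\tau$ of infinite order
such that $\langle\tau\rangle$ is a maximal elementary subgroup of $G$
(Olshanskii \cite{Ol}; see also \cite[\S5]{Hu}).
\end{enumerate}
The last result applies to every normal subgroup of finite index. Indeed,
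the largest finite subgroup that it normalizes is normal in $G$, and so is
trivial.

The next lemma is a variant of the ping-pong arguments of Gitik \cite{Gi}
and Arzhantseva \cite{Ar}. We write $|\cdot|$ for word length. Given
$\cU\subset G$ and $t\in G$, call a word
\[ w=u_0t^{\epsilon_1}u_1\cdots t^{\epsilon_m}u_m
\qquad(m\geq1,\ u_i\in\cU,\ \epsilon_i=\pm1) \]
{\em reduced} if $u_i\neq1$ whenever $0<i<m$ and
$\epsilon_{i+1}=-\epsilon_i$.

\begin{lemma}\label{pingpong}
Let $\cU\ni1$ be a finite union of sets $xHy$, with each $H$ quasiconvex of
infinite index, and let $O\subset\partial G$ be open and non-empty. Then
there is an element $t$ of infinite order, with both fixed points in $O$,
such that every reduced word satisfies $|w|\geq m+\sum|u_i|$.
\end{lemma}

\begin{pf}
By separability, some normal subgroup of finite index misses all those sets
$xHy$ that do not contain $1$. Choose $\tau$ in this subgroup with
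$\langle\tau\rangle$ maximal elementary. The limit set of $\cU\cup\cU^{-1}$
is closed and nowhere dense. After conjugating $\tau$, we may assume that
its fixed points $\tau^{\pm\infty}$ lie in $O$ and outside this limit set.
The sets $xHy$ that contain $1$ are subgroups, and they now meet
$\langle\tau\rangle$ trivially. So $\cU\cap\langle\tau\rangle=\{1\}$.

Recall the broken geodesic inequality. If the Gromov products at the corners
of a broken geodesic are bounded, and its interior segments are long enough
in terms of the bound, then the distance between its ends is at least its
length minus a constant per corner. Below, constants are independent of $n$
and of the word.

The Gromov products $(\tau^n\cdot u)_1$ are bounded for $n\in\BZ$ and
$u\in\cU^{\pm1}$. We claim that for $n\geq0$ and $u\in\cU$,
\begin{equation}\label{junction}
|\tau^{\epsilon n}u\tau^{\epsilon' n}|\geq2|\tau^n|+|u|-\mathrm{const},
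\end{equation}
unless $u=1$ and $\epsilon'=-\epsilon$. For long $u$ this is the broken
geodesic inequality. For each of the finitely many short $u$, it holds
provided that $u\tau^{\epsilon'\infty}\neq\tau^{-\epsilon\infty}$. Equality
here would force $u\in\langle\tau\rangle$, hence $u=1$ and
$\epsilon'=-\epsilon$. This proves the claim.

Put $t=\tau^{2n}$. Given a reduced word $w$, let $w_0=1$, $w_{m+1}=w$, and
\[ w_i=u_0t^{\epsilon_1}u_1\cdots u_{i-1}\tau^{\epsilon_in}
\qquad(1\leq i\leq m). \]
By (\ref{junction}) and the bound preceding it, the geodesics from $w_i$ to
$w_{i\pm1}$ pass within bounded distance of $w_i\tau^{\pm\epsilon_in}$. Since
$(\tau^n\cdot\tau^{-n})_1$ is bounded, so are the Gromov products
$(w_{i-1}\cdot w_{i+1})_{w_i}$ for large $n$. The broken geodesic inequality
gives
\[ |w|\geq\sum|u_i|+m\,(2|\tau^n|-\mathrm{const}), \]
and we take $n$ large.
\end{pf}

In particular, reduced words are non-trivial. We also use that a finitely
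generated subgroup of $G$ is quasiconvex if and only if it is undistorted.
For example, when $\cU=H$ the lemma shows that
$\langle H,t\rangle=H*\langle t\rangle$ is quasiconvex. Its subgroup
$H*\langle t^2\rangle$ is then quasiconvex of infinite index in $G$.

\medskip
\noindent{\bf Step 1: the choice of $\Lambda$, $\gamma$ and $\sigma$.} Let
$O^\pm\subset\partial G$ be the complement of the limit set of $W^\mp$. These
open sets are non-empty by the choice of $W$. Apply the example above twice,
starting from $C$, first with $O^+$ and then with $O^-$. We obtain a
quasiconvex subgroup $\Lambda_0\supset C$ of infinite index, containing
elements $t_\pm$ whose fixed points lie in $O^\pm$. For large $n$, the
element $\gamma_0=t_+^nt_-^{-n}$ has its attracting point in $O^+$ and its
repelling point in $O^-$. So there is $n_0$ with $\gamma_0^{i}p\in W^+$ and
$\gamma_0^{-i}p\in W^-$ for all $i\geq n_0$.

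Let $x_1W,x_2W,\dots$ be the finitely many translates of $W$ that separate
$p$ from $\gamma_0p$. The sets $C$ and $\langle\gamma_0\rangle C$ are
separable. So there is a normal subgroup $N_0$ of finite index such that
$CN_0\cap D=\emptyset$, and such that
$x_s\in\langle\gamma_0\rangle CN_0$ only when
$x_s\in\langle\gamma_0\rangle C$. Put $\Lambda=\Lambda_0\cap CN_0$. Choose
$j\geq2n_0$ with $\gamma=\gamma_0^j\in N_0$, and let $\sigma$ be a geodesic
from $p$ to $\gamma p$. It crosses $W$, so $1\in E$.

Let $x\in E\cap\Lambda$. Then $x\in\langle\gamma_0\rangle x_sC$ for some $s$,
so $x_s\in\langle\gamma_0\rangle CN_0$. Hence $x\in\gamma_0^iC$ for some $i$.
A negative crossing of $xW$ would mean that $\gamma_0^{-i}p\in W^+$ and
$\gamma_0^{j-i}p\in W^-$. This would give $i<n_0$ and $j-i<n_0$,
contradicting $j\geq2n_0$. So (a) holds.

\medskip
\noindent{\bf Step 2: the choice of $A$.} Let $A_0$ be a finite generating
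set containing $F$ and $1$. Let $E_0\subset D\cup E$ be a finite set
representing all the double cosets of $C$ that meet $D\cup E$. Apply Lemma
\ref{pingpong} to
\[ \cU=A_0^{-1}A_0\cup\Lambda\cup\Lambda E_0^{-1}. \]
Put $A=t^{-1}A_0t$, and let $\Lambda_1$ be generated by the groups
$a\Lambda a^{-1}$ for $a\in A$. Each $w\in\Lambda_1$ can be written as
\[ w=a_1\lambda_1a_1^{-1}\cdots a_m\lambda_ma_m^{-1},\qquad
a_i\neq a_{i+1},\quad\lambda_i\in\Lambda\setminus\{1\}. \]
Each non-trivial factor $a_1$, $a_i^{-1}a_{i+1}$ or $a_m^{-1}$ has the form
$t^{-1}ut$ with $1\neq u\in\cU$. So this expression is a reduced word, unless
it involves no $t$. It follows that $\Lambda_1$ is quasiconvex. For $n>0$ the
word $wt^n$ is also reduced, so $t^{-n}\notin\Lambda_1$. Thus $\Lambda_1$
has infinite index.

Suppose that $a'xa^{-1}=w\in\Lambda_1$, with $a,a'\in A$ and $x\in E_0$.
Write $a'^{-1}wax^{-1}=1$ as a word in the same way, absorbing $x^{-1}$ into
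the last letter. This word would be reduced if it involved $t$, so it does
not. Hence $m\leq1$, and
\begin{equation}\label{avoid}
a=a'\quad\text{and}\quad x\in\Lambda .
\end{equation}

\medskip
\noindent{\bf Step 3: the choice of $\chi$.} Let $Y$ be the finite set of
elements $a'xa^{-1}$, with $a,a'\in A$ and $x\in E_0$, that do not lie in
$\Lambda_1$. Choose $y_0=1,y_1,y_2,\dots$ representing the distinct cosets
$\Lambda_1y$ that meet $Y\cup\{1\}$. Apply Lemma \ref{pingpong} to
$\cU=\bigcup y_i^{-1}\Lambda_1y_j$, and call the resulting element $t_1$.
For $\lambda\in\Lambda_1$, we have $y_i^{-1}\lambda y_j=1$ only if $i=j$ and
$\lambda=1$. So $\Lambda_1$ and the cyclic groups
$\langle y_it_1y_i^{-1}\rangle$ generate their free product $\Lambda_2$, and
$\Lambda_2$ is quasiconvex. Define $\chi_0:\Lambda_2\to\BZ$ by sending $t_1$
to $1$ and killing all the other free factors.

Compose $\chi_0$ with a retraction of a finite index subgroup of $G$ onto a
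finite index subgroup of $\Lambda_2$. Restrict the result to a normal
subgroup $N$ of finite index in $G$, and average it over the conjugation
action of $\Lambda_2$, which factors through a finite group on
$\Hom(N,\BQ)$. This gives a $\Lambda_2$-invariant $\chi\in\Hom(N,\BQ)$ that
agrees with $\chi_0$ on $\Lambda_2\cap N$. Hence $\Lambda_2\subset K$, and
the extension of $\chi$ to $K$ restricts to $\chi_0$. This proves (b).

If $y\in Y$ and $t_1^n\in N$ with $n>0$, then $\chi(t_1^n)=n$ while
$\chi(yt_1^ny^{-1})=0$. So $Y\cap K^\pm=\emptyset$. Together with
(\ref{avoid}), this proves (c) for $x\in E_0$. Since $C\subset\Lambda$ and
$aCa^{-1}\subset K$ for all $a\in A$, condition (c) depends only on the
double coset $CxC$. This completes the proof.\qed

\section{Final comments}\label{sec7}

\subsection{Frattini subgroups}

Let $\Phi_f(G)$ be the intersection of the maximal subgroups of finite index
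in $G$. It dies in every finite simple quotient, so it is trivial for every
group with property (S). This is how residual simplicity is used in
\cite{MR}, and it applies to all the groups in Theorems \ref{main2} and
\ref{main3}.

\subsection{The hypotheses}

The condition on finite normal subgroups in Theorem \ref{main2} is
necessary, since such a subgroup dies in every sufficiently large simple
quotient. Some hypothesis beyond hyperbolicity is also needed, in view of
the recently announced torsion-free hyperbolic group that is not residually
finite \cite{OA}. Our proof gives no explicit bound for $r$, or for the
degree beyond which all alternating groups occur. We therefore ask:

\medskip
\noindent{\bf Question:}~{\em For a closed hyperbolic 3-manifold $M$, can
the least $n_0$ such that $\pi_1(M)$ maps onto $\Alt(n)$ for all $n\geq n_0$
be bounded in terms of the volume of $M$?}

\end{document}
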